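\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Umc}{\mathcal{U}}
\newcommand{\Wmc}{\mathcal{W}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{A Short Proof of the Reneging Paradox\\ at the Large Deviations Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Atar, Budhiraja, Dupuis and Wu proved a sample path large deviation
principle for the M/M/1+M queue. When the arrival rate is at least the service
rate, they also computed the decay rate of the probability of an atypical long
run reneging count, and found it to be independent of the rate at which each
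customer reneges. This paper gives short proofs of both theorems. The first is
deduced from the large deviation principle for a standard Poisson process by a
time change. The second follows from Young's inequality with one explicit
multiplier, matched by a path with two linear pieces. The argument gives a
bounded error term, and extends to arrival rates below the service rate.

\medskip
\noindent\textbf{AMS subject classifications:} 60F10, 60J27, 60K25.

\medskip
\noindent\textbf{Keywords:} Single server queue, reneging, sample path large
deviations, random time change, convex duality.
\end{abstract}

\section{Introduction.}

The M/M/1+M queue is the basic model of a server whose customers may give up
waiting. Its large deviations were analyzed by Atar, Budhiraja, Dupuis and Wu
\cite{ABDW}, who proved a sample path large deviation principle (LDP) and derived
from it an explicit decay rate for atypical long run reneging. These results are
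Theorems \ref{thm:ldp} and \ref{thm:main} below. The purpose of this paper is to
prove them, under the same hypotheses, by shorter and more elementary arguments.
No result of \cite{ABDW} is used.

In the $n$th system customers arrive at rate $\lambda n$ and are served at rate
$\mu n$, and each waiting customer reneges at rate $\theta$. Let $Y^n(T)$ be the
number who have reneged by time $T$, divided by $n$. If $\lambda\ge\mu$, flow
balance makes $\lambda-\mu$ the typical value of $Y^n(T)/T$ for large $n$ and $T$,
whatever $\theta$ is. For $\gamma>\lambda-\mu$ put
\begin{align*}
\chi^+(\gamma)&\doteq\limsup_{T\to\infty}\limsup_{n\to\infty}
 \frac1{nT}\log P(Y^n(T)\ge\gamma T),\\
\chi^-(\gamma)&\doteq\liminf_{T\to\infty}\liminf_{n\to\infty}
 \frac1{nT}\log P(Y^n(T)>\gamma T),
\end{align*}
and for $0<\gamma<\lambda-\mu$ reverse the inequalities in the two events. The
\emph{reneging paradox} of \cite{ABDW} is that these quantities do not depend on
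$\theta$ either.

The only earlier proof we know is the original one. It obtains the LDP from a
variational representation for Poisson random measures and a weak convergence
analysis of controlled processes. (General theorems for vanishing jump rates such
as that of \cite{AAPR} assume Lipschitz limit rates, whereas here the service rate
is discontinuous at the empty state.) The decay rate is then found by solving the
Euler--Lagrange equations. This requires existence, uniqueness and asymptotics for
the root of a transcendental equation, proofs that the resulting extremal is
admissible and minimizing, and further arguments for an initially empty system
and for $\gamma=0$.

We instead drive the queue by three standard Poisson processes, one of which is
run on a state dependent clock. This representation appears in
\cite[Remark 3.2]{ABDW}, where it is set aside because the clock has no fixed
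horizon. However, the arrivals bound the speed of the clock, so the
Arzel\`a--Ascoli theorem lets one pass to the limit in the state equation. That
gives the upper bound. For the lower bound, truncating the reneging intensity
makes the limit equation Lipschitz at almost no extra cost. The general scheme, a
contraction principle that needs uniqueness only for a dense class of inputs, is
due to earlier authors. The closest version is that of Lelarge \cite{Lel} for
queueing networks; see also \cite{Gar,Puh}. We prove what we need of it directly.

For the decay rate we never look for a minimizer. We attach a price $a$ to each
reneging, and a price $p(t)$ to each customer present at time $t$, where
\begin{equation}\label{eq:p}
e^{p(t)}=e^a\bigl(1-e^{-\theta(T-t)}\bigr)+e^{-\theta(T-t)}.
\end{equation}
The motivation is that $1-e^{-\theta(T-t)}$ is the probability that this
customer's patience expires by time $T$. With these prices, Young's inequality
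bounds the running cost of every path from below by an exact derivative plus a
known function of time. This is the classical verification method of optimal
control \cite[Chapter I]{FS}. Functions of the form \eqref{eq:p} occur in
\cite[Section 5.1]{ABDW} as arrival intensities along extremals. Using them as
multipliers removes the need to fit $a$ to the horizon or to study the extremal.
The matching path holds the queue at a constant level, as suggested by the
heuristic in the introduction of \cite{ABDW}.

Section \ref{sec:model} states the results, Section \ref{sec:ldp} proves the LDP,
and Sections \ref{sec:bounds} and \ref{sec:main} compute the decay rate. Section
\ref{sec:under} treats the case $\lambda<\mu$, which was left open in \cite{ABDW}.
We do not discuss the exact minimizers found there, or the multi-server variant
outlined there without proof.

\subsection{Notation.}

Let $\Emc\doteq\mathcal D([0,T]:\R_+^2)$ with the Skorohod topology, and write its
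elements as $\pi=(\xi,\zeta)$. Put $|f|_{*,t}\doteq\sup_{s\le t}|f(s)|$. All LDPs
have speed $n$, and rate functions are required to have compact sublevel sets.
The Skorohod map is
\[
\Gamma(\psi)(t)\doteq\psi(t)-\inf_{s\le t}[\psi(s)\wedge0]
=\psi(t)\vee\sup_{s\le t}[\psi(t)-\psi(s)].
\]
These two expressions show, respectively, that
\begin{gather}
|\Gamma(\psi)-\Gamma(\tilde\psi)|_{*,t}\le2|\psi-\tilde\psi|_{*,t},\label{eq:lip}\\
\Gamma(\psi-u)\le\Gamma(\psi)\quad\text{if $u$ is nonnegative and nondecreasing.}
\label{eq:mon}
\end{gather}
Let $\ell(u)\doteq u\log u-u+1$ for $u\ge0$, with $\ell(0)=1$. This function is
nonnegative and convex, increases on $[1,\infty)$, and satisfies Young's inequality
\begin{equation}\label{eq:young}
\ell(u)\ge pu-(e^p-1),\qquad u\ge0,\ p\in\R.
\end{equation}
Constants $\kappa,\kappa_1$ and those implicit in $O(\cdot)$ do not depend on $T$.

\section{Large Deviations for the M/M/1+M Queue.}\label{sec:model}

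Fix $\lambda,\mu,\theta>0$. Let $U^n$ be the number of customers in the system and
$V^n$ the reneging count. The pair $(U^n,V^n)$ is the Markov chain on
$\mathbb Z_+^2$ that jumps from $(u,v)$ to $(u+1,v)$ at rate $\lambda n$, to
$(u-1,v)$ at rate $\mu n\mathbf 1_{\{u>0\}}$, and to $(u-1,v+1)$ at rate
$\theta(u-1)^+$. Set $Z^n=(X^n,Y^n)\doteq(U^n/n,V^n/n)$. The initial state is
$Z^n(0)=(x_n,0)$, where $x_n\to x_0\in[0,\infty)$.

\subsection{State dynamics using a time change.}

Let $N_1,N_2,N_3$ be independent Poisson processes of rate one. By the usual time
change construction \cite[Section 6.4]{EK}, the chain is obtained by solving, from
one jump to the next,
\begin{align*}
U^n(t)&=nx_n+N_1(\lambda nt)-N_2(\mu nt)-V^n(t)+L^n(t),\\
V^n(t)&=N_3\Bigl(\theta\int_0^t(U^n(s)-1)^+ds\Bigr).
\end{align*}
Here $L^n$ counts the jumps of $N_2(\mu n\,\cdot)$ that find the system empty. Thus
$L^n$ increases by one exactly when $U^n-L^n$ steps down from the value $-L^n$,
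and induction over the jumps gives $U^n=\Gamma(U^n-L^n)$.

Let $\Wmc$ be the Polish space of triples $w=(w_1,w_2,w_3)$ of nondecreasing right
continuous functions on $[0,\infty)$ that vanish at $0$, with the product of the
Skorohod topologies. Convergence in $\Wmc$ to a continuous limit is uniform on
bounded intervals. For $x,\varepsilon\ge0$ and $w\in\Wmc$, let
$\Smc(x,\varepsilon,w)$ be the set of all $(\xi,\zeta)\in\Emc$ such that
\begin{equation}\label{eq:state}
\xi=\Gamma\bigl(x+w_1(\lambda\,\cdot)-w_2(\mu\,\cdot)-\zeta\bigr),\quad
\zeta=w_3\circ\tau,\quad\text{where }
\tau(t)\doteq\theta\int_0^t(\xi(s)-\varepsilon)^+ds.
\end{equation}
We do not claim that this set is always a singleton. Write
$\Smc(w)\doteq\Smc(x_0,0,w)$. With $W^n_i(t)\doteq N_i(nt)/n$, the construction
above says that
\begin{equation}\label{eq:rep}
Z^n\in\Smc(x_n,1/n,W^n)\quad\text{a.s.}
\end{equation}

\subsection{Rate function and main results.}

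For continuous $(\xi,\zeta)\in\Emc$, let $\Umc(\xi,\zeta)$ be the set of Borel
controls $\varphi:[0,T]\to\R_+^3$ for which the following integrals are finite and
\begin{equation}\label{eq:control}
\xi=\Gamma\Bigl(x_0+\lambda\int_0^\cdot\varphi_1\,ds-\mu\int_0^\cdot\varphi_2\,ds
-\zeta\Bigr),\qquad\zeta=\theta\int_0^\cdot\varphi_3\,\xi\,ds.
\end{equation}
Define
\[
\cost(\xi,\varphi)\doteq\int_0^T\bigl[\lambda\ell(\varphi_1)+\mu\ell(\varphi_2)
+\theta\xi\,\ell(\varphi_3)\bigr]ds,\qquad
I_T(\xi,\zeta)\doteq\inf_{\varphi\in\Umc(\xi,\zeta)}\cost(\xi,\varphi),
\]
with $I_T=\infty$ for paths that are discontinuous or admit no control.

\begin{theorem}\label{thm:ldp}
For every $T>0$, the sequence $\{Z^n\}$ obeys the LDP in $\Emc$ with rate function
$I_T$.
\end{theorem}

The map $(\xi,\zeta)\mapsto\zeta(T)$ is continuous on $\Emc$, so the contraction
principle \cite[Theorem 4.2.1]{DZ} yields the next statement.

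\begin{theorem}\label{thm:end}
The sequence $\{Y^n(T)\}$ obeys the LDP in $\R_+$ with rate function
$I_T^*(y)\doteq\inf\{I_T(\xi,\zeta):\zeta(T)=y\}$.
\end{theorem}

For $\gamma\ge0$ let
\[
I^*_{\gamma,T}\doteq I_T^*(\gamma T),\qquad
I_{\gamma,T}\doteq\inf_{y\ge\gamma T}I_T^*(y),\qquad
\tilde I_{\gamma,T}\doteq\inf_{0\le y\le\gamma T}I_T^*(y),
\]
and for every real $\gamma$ let
\[
C(\gamma)\doteq\lambda(1-z_\gamma^{-1})+\mu(1-z_\gamma)-\gamma\log z_\gamma,\qquad
z_\gamma\doteq\frac{\sqrt{\gamma^2+4\lambda\mu}-\gamma}{2\mu}.
\]
The function $C$ is smooth and does not involve $\theta$.

\begin{theorem}\label{thm:main}
Let $\lambda\ge\mu$. For every $x_0\ge0$, as $T\to\infty$,
\begin{align*}
I^*_{\gamma,T}&=TC(\gamma)+O(1),\qquad\gamma\ge0,\\
I_{\gamma,T}&=TC(\gamma)+O(1),\qquad\gamma\ge\lambda-\mu,\\
\tilde I_{\gamma,T}&=TC(\gamma)+O(1),\qquad0\le\gamma\le\lambda-\mu.
\end{align*}
\end{theorem}

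These are Theorems 2.1--2.3 of \cite{ABDW}, except that the last is stated there
with error $o(T)$.

\begin{corollary}\label{cor:chi}
If $\lambda\ge\mu$, $\gamma>0$ and $\gamma\ne\lambda-\mu$, then
$\chi^+(\gamma)=\chi^-(\gamma)=-C(\gamma)$.
\end{corollary}

\section{Proof of Theorem \ref{thm:ldp}.}\label{sec:ldp}

The only large deviation input is the classical result for Poisson processes:
\emph{$\{W^n\}$ obeys the LDP in $\Wmc$ with rate function}
\[
J(w)\doteq\sum_{i=1}^3\int_0^\infty\ell(w_i'(u))\,du
\]
\emph{if $w$ is absolutely continuous on bounded intervals, and
$J(w)\doteq\infty$ otherwise.} For one coordinate this is the case of exponential
interarrival times in \cite[Theorem 3.1]{Puh}, and the rate functions of
independent coordinates add \cite[Section 2]{LS}.

\subsection{Properties of the state equation.}

The first lemma translates between inputs $w$ and controls $\varphi$.

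\begin{lemma}\label{lem:dict}
Let $\pi=(\xi,\zeta)\in\Emc$.
\begin{enumerate}
\item[(a)] If $J(w)<\infty$ and $\pi\in\Smc(w)$, then $I_T(\pi)\le J(w)$.
\item[(b)] If $\varphi\in\Umc(\pi)$ and $\varphi_3$ is bounded, then there is
$w\in\Wmc$ with $\Smc(w)=\{\pi\}$ and $J(w)=\cost(\xi,\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $\pi$ is continuous, so $\tau=\theta\int_0^\cdot\xi\,ds$ is
nondecreasing and continuously differentiable. For Borel $g\ge0$ we have
\begin{equation}\label{eq:subst}
\theta\int_0^tg(\tau(s))\,\xi(s)\,ds=\int_0^{\tau(t)}g(u)\,du.
\end{equation}

(a) Choose Borel versions of the $w_i'$ with values in $\R_+$, and put
\[
\varphi(t)\doteq\bigl(w_1'(\lambda t),\,w_2'(\mu t),\,w_3'(\tau(t))\bigr).
\]
By \eqref{eq:subst} with $g=w_3'$, equation \eqref{eq:state} becomes
\eqref{eq:control}. With $g=\ell(w_3')$ we get
\begin{equation}\label{eq:costs}
\cost(\xi,\varphi)=\int_0^{\lambda T}\ell(w_1')\,du+\int_0^{\mu T}\ell(w_2')\,du
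+\int_0^{\tau(T)}\ell(w_3')\,du\le J(w).
\end{equation}

(b) For $0\le u\le\tau(T)$ let $\sigma(u)\doteq\min\{t:\tau(t)\ge u\}$. Then
$\sigma(\tau(t))=t$ whenever $\xi(t)>0$. Define $w$ by integrating
\[
w_1'(u)\doteq\varphi_1(u/\lambda),\qquad w_2'(u)\doteq\varphi_2(u/\mu),\qquad
w_3'(u)\doteq\varphi_3(\sigma(u))
\]
on $[0,\lambda T]$, $[0,\mu T]$ and $[0,\tau(T)]$ respectively, with $w_i'\doteq1$
afterwards. The same substitutions show that $\pi\in\Smc(w)$ and that
\eqref{eq:costs} holds with equality. Moreover $w_3$ is Lipschitz with constant
$m\doteq\sup\varphi_3$. So for any $(\tilde\xi,\tilde\zeta)\in\Smc(w)$,
\eqref{eq:lip} gives
\[
|\xi-\tilde\xi|_{*,t}\le2|\zeta-\tilde\zeta|_{*,t}
\le2m\theta\int_0^t|\xi-\tilde\xi|_{*,s}\,ds,
\]
and $(\tilde\xi,\tilde\zeta)=\pi$ by Gronwall's inequality.
\end{proof}

The second lemma takes the place of continuity of a solution map.

\begin{lemma}\label{lem:closed}
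The solution sets have the following properties.
\begin{enumerate}
\item[(a)] Let $\pi^j\in\Smc(x^j,\varepsilon^j,w^j)$, where
$(x^j,\varepsilon^j,w^j)\to(x_0,0,w)$ and $w$ is continuous. Then a subsequence of
$\{\pi^j\}$ converges uniformly to an element of $\Smc(w)$.
\item[(b)] Let $K\subset\{J<\infty\}$ be compact, and let $G\subset\Emc$ be an open
set containing $\Smc(w)$ for all $w\in K$. Then there is an open set $O\supset K$
such that, for all large $n$, $W^n\in O$ implies $Z^n\in G$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:mon}, $0\le\xi^j\le x^j+w_1^j(\lambda T)\le M$ for some $M$
independent of $j$. Hence the clocks $\tau^j$ are $\theta M$-Lipschitz with values
in $[0,\theta MT]$, and along a subsequence they converge uniformly to some
$\tau$. Since $w_3^j\to w_3$ uniformly on $[0,\theta MT]$ and $w_3$ is continuous,
$\zeta^j\to\zeta\doteq w_3\circ\tau$ uniformly. By \eqref{eq:lip},
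$\xi^j\to\xi\doteq\Gamma(x_0+w_1(\lambda\,\cdot)-w_2(\mu\,\cdot)-\zeta)$ uniformly.
Passing to the limit in the definition of $\tau^j$ gives
$\tau=\theta\int_0^\cdot\xi\,ds$, so $(\xi,\zeta)\in\Smc(w)$.

(b) If not, then by \eqref{eq:rep} there are, for each $j$, an integer $n_j\ge j$,
a point $w^j$ within distance $1/j$ of $K$, and a path
$\pi^j\in\Smc(x_{n_j},1/n_j,w^j)\setminus G$. Along a subsequence $w^j\to w\in K$.
Since $G^c$ is closed, part (a) produces an element of $\Smc(w)\setminus G$, a
contradiction.
\end{proof}

\subsection{Proof of the upper bound.}

Let $F\subset\Emc$ be closed. We may assume $\inf_FI_T>0$. Take $0\le c<\inf_FI_T$
and let $K$ be the compact set $\{J\le c\}$. By Lemma \ref{lem:dict}(a),
$\Smc(w)\subset F^c$ for all $w\in K$. With $O$ given by Lemma \ref{lem:closed}(b)
for $G=F^c$,
\[
\limsup_{n\to\infty}\frac1n\log P(Z^n\in F)
\le\limsup_{n\to\infty}\frac1n\log P(W^n\notin O)\le-\inf_{O^c}J\le-c.
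\]
Now let $c\uparrow\inf_FI_T$.\qed

\subsection{Proof of the lower bound and compactness of level sets.}

Both follow from the fact that bounded reneging controls suffice.

\begin{lemma}\label{lem:dense}
If $I_T(\pi)<c<\infty$ and $G$ is an open set containing $\pi$, then there is
$w\in\Wmc$ with $J(w)<c$ such that $\Smc(w)$ consists of a single point of $G$.
\end{lemma}

\begin{proof}
Choose $\varphi\in\Umc(\pi)$ with $\cost(\xi,\varphi)<c$. For $m\ge1$ put
\[
\zeta^m\doteq\theta\int_0^\cdot(\varphi_3\wedge m)\,\xi\,ds,\qquad
\xi^m\doteq\Gamma\Bigl(x_0+\int_0^\cdot(\lambda\varphi_1-\mu\varphi_2)\,ds
-\zeta^m\Bigr).
\]
The difference $\zeta-\zeta^m$ is nonnegative and nondecreasing, and tends to $0$
uniformly by dominated convergence. So $\xi^m\ge\xi$ by \eqref{eq:mon}, and
$\xi^m\to\xi$ uniformly by \eqref{eq:lip}. Let $r\doteq\xi/\xi^m\in[0,1]$, with
$0/0\doteq0$, and
\[
\varphi^m\doteq\bigl(\varphi_1,\varphi_2,r(\varphi_3\wedge m)\bigr).
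\]
Then $\varphi^m\in\Umc(\xi^m,\zeta^m)$ and $\varphi_3^m\le m$. Convexity gives
$\ell(ru)\le r\ell(u)+1-r$, and $\ell(\varphi_3\wedge m)\le\ell(\varphi_3)$, so
\[
\xi^m\ell(\varphi^m_3)\le\xi\,\ell(\varphi_3)+\xi^m-\xi.
\]
Thus for large $m$ we have $\cost(\xi^m,\varphi^m)<c$ and $(\xi^m,\zeta^m)\in G$.
Apply Lemma \ref{lem:dict}(b).
\end{proof}

Let $G\subset\Emc$ be open with $\inf_GI_T<c<\infty$. Take $w$ from Lemma
\ref{lem:dense}, and $O$ from Lemma \ref{lem:closed}(b) with $K=\{w\}$. Then
\[
\liminf_{n\to\infty}\frac1n\log P(Z^n\in G)
\ge\liminf_{n\to\infty}\frac1n\log P(W^n\in O)\ge-J(w)>-c.
\]
Letting $c\downarrow\inf_GI_T$ gives the lower bound.

Finally, suppose $I_T(\pi^j)\le c<\infty$ for all $j$. Lemma \ref{lem:dense} gives
$w^j$ with $J(w^j)<c+1/j$ and $\tilde\pi^j\in\Smc(w^j)$ within distance $1/j$ of
$\pi^j$. As $J$ is a rate function, a subsequence of $\{w^j\}$ converges to some
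$w$ with $J(w)\le c$. By Lemma \ref{lem:closed}(a), a further subsequence of
$\{\tilde\pi^j\}$, and hence of $\{\pi^j\}$, converges to some $\pi\in\Smc(w)$. By
Lemma \ref{lem:dict}(a), $I_T(\pi)\le c$. So $\{I_T\le c\}$ is compact, and Theorem
\ref{thm:ldp} is proved.\qed

\section{Bounds on the Rate Function.}\label{sec:bounds}

This section uses only the definition of $I_T$. Let
\[
H(p)\doteq\lambda(e^p-1)+\mu(e^{-p}-1),\qquad a_v\doteq-\log z_v,\qquad p,v\in\R.
\]
The identity $\lambda z_v^{-1}-\mu z_v=v$ and direct substitution give
\begin{equation}\label{eq:dual}
H'(a_v)=\lambda e^{a_v}-\mu e^{-a_v}=v,\qquad
C(v)=a_vv-H(a_v)=\lambda\ell(e^{a_v})+\mu\ell(e^{-a_v}).
\end{equation}

\subsection{A lower bound for all paths.}

We first deal with the reflection.

\begin{lemma}\label{lem:point}
Let $\varphi\in\Umc(\xi,\zeta)$. Then $\xi$ and $\zeta$ are absolutely continuous,
and at almost every time the inequality
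\begin{equation}\label{eq:point}
\lambda\ell(\varphi_1)+\mu\ell(\varphi_2)\ge p(\xi'+\zeta')-H(p)
\end{equation}
holds for all $p$ such that $p\le0$ or $H(p)\ge0$. If $\lambda\ge\mu$, this includes
every real $p$.
\end{lemma}

\begin{proof}
Let $\psi$ be the argument of $\Gamma$ in \eqref{eq:control}, and put
$\eta\doteq\xi-\psi$. Both $\zeta$ and $\psi$ are absolutely continuous. By the
definition of $\Gamma$, $0\le\eta(t)-\eta(s)\le\int_s^t|\psi'|$ for $s\le t$, and
$\eta$ is locally constant on $\{\xi>0\}$. So $\eta$ and $\xi$ are absolutely
continuous. At almost every $t\in(0,T)$, all these functions are differentiable,
with
\[
\xi'+\zeta'=\lambda\varphi_1-\mu\varphi_2+\eta',\qquad
\zeta'=\theta\varphi_3\xi,\qquad\eta'\ge0.
\]
Fix such a $t$. By \eqref{eq:young}, used with $p$ and $-p$, the left side of
\eqref{eq:point} is at least $p(\xi'+\zeta'-\eta')-H(p)$. This suffices unless
$p>0$ and $\eta'(t)>0$. In that case $\xi(t)=0$, so $\zeta'(t)=0$, and $\xi'(t)=0$
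because $\xi$ has a minimum at $t$. The right side of \eqref{eq:point} is then
$-H(p)\le0$, and the inequality holds again. The last assertion follows from
$H(p)\ge(\lambda-\mu)p$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\lambda\ge\mu$ and $a\in\R$. There is $\kappa<\infty$ such that, for all $T>0$
and $(\xi,\zeta)\in\Emc$,
\[
I_T(\xi,\zeta)\ge a\zeta(T)-TH(a)-\kappa.
\]
\end{lemma}

\begin{proof}
Define $p(t)$ by \eqref{eq:p}. It lies between $0$ and $a$, and
\[
p'=\theta(1-e^{a-p}),\qquad p(T)=0.
\]
Let $\varphi\in\Umc(\xi,\zeta)$. By \eqref{eq:young} with $a-p(t)$ in place of $p$,
almost everywhere
\[
\theta\xi\,\ell(\varphi_3)\ge(a-p)\zeta'-\theta\xi(e^{a-p}-1)=(a-p)\zeta'+p'\xi.
\]
Adding \eqref{eq:point}, the integrand of the cost is at least
$(p\xi)'+a\zeta'-H(p)$. Hence
\[
\cost(\xi,\varphi)\ge a\zeta(T)-p(0)x_0-\int_0^TH(p(t))\,dt.
\]
Since $H\circ\log$ is Lipschitz between $1$ and $e^a$, \eqref{eq:p} gives
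$|H(p(t))-H(a)|\le\kappa_1e^{-\theta(T-t)}$. The claim follows with
$\kappa=|a|x_0+\kappa_1/\theta$.
\end{proof}

\subsection{A path with matching cost.}\label{sec:path}

By \eqref{eq:dual}, the following two kinds of segment satisfy
$\xi'+\zeta'=\lambda\varphi_1-\mu\varphi_2$ and $\zeta'=\theta\varphi_3\xi$ with
$\xi\ge0$. Any continuous concatenation of them starting at $(x_0,0)$ therefore
solves \eqref{eq:control}, with $\Gamma$ acting as the identity.
\begin{itemize}
\item A \emph{move} from $x\ge0$ to $y\ge0$ lasts one unit of time and has
$\xi'=v\doteq y-x$, $\zeta'=0$ and $\varphi=(e^{a_v},e^{-a_v},0)$. It costs
$C(y-x)+\theta(x+y)/2$.
\item A \emph{hold} at level $g/\theta\ge0$ has $\xi=g/\theta$, $\zeta'=g$ and
$\varphi=(e^{a_g},e^{-a_g},1)$. It costs $C(g)$ per unit time.
\end{itemize}

\begin{lemma}\label{lem:upper}
For all $\lambda,\mu>0$ and $\gamma\ge0$, $I^*_{\gamma,T}\le TC(\gamma)+O(1)$ as
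$T\to\infty$.
\end{lemma}

\begin{proof}
For $T\ge2$ let $g\doteq\gamma T/(T-1)=\gamma+O(1/T)$. Move from $x_0$ to
$g/\theta$ and hold there until time $T$. Then $\zeta(T)=\gamma T$. As $C$ is
smooth, the cost is $O(1)+(T-1)C(g)=TC(\gamma)+O(1)$.
\end{proof}

This path also explains the paradox. During the hold $\varphi_3=1$, so customers
renege at their nominal rate and at no cost. The parameter $\theta$ only sets the
level of the queue.

\section{Proof of Theorem \ref{thm:main}.}\label{sec:main}

Both $I_{\gamma,T}$ and $\tilde I_{\gamma,T}$ are at most $I^*_{\gamma,T}$, so Lemma
\ref{lem:upper} gives the three upper bounds. Since $H'$ is strictly increasing and
$H'(0)=\lambda-\mu$, the number $a_\gamma$ has the sign of $\gamma-(\lambda-\mu)$.
In each of the three cases, the constraint on $\zeta(T)$ therefore implies
$a_\gamma\zeta(T)\ge a_\gamma\gamma T$. Lemma \ref{lem:lower} with $a=a_\gamma$ and
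\eqref{eq:dual} now give
\[
I_T(\xi,\zeta)\ge T\bigl(a_\gamma\gamma-H(a_\gamma)\bigr)-\kappa=TC(\gamma)-\kappa
\]
for every path that meets the constraint.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:chi}.}
Let $\gamma'>\gamma>\lambda-\mu$. By Theorems \ref{thm:end} and \ref{thm:main},
\[
-C(\gamma')=-\lim_{T\to\infty}\frac{I^*_{\gamma',T}}T\le\chi^-(\gamma)
\le\chi^+(\gamma)\le-\lim_{T\to\infty}\frac{I_{\gamma,T}}T=-C(\gamma).
\]
Let $\gamma'\to\gamma$. For $0<\gamma<\lambda-\mu$, argue in the same way with
$0<\gamma'<\gamma$ and $\tilde I_{\gamma,T}$.\qed

\section{Underloaded Queue.}\label{sec:under}

When $\lambda<\mu$ the queue can stay empty at no cost, and a small reneging count
is produced most cheaply by overloading the server for only part of the time. The
decay rate acquires a linear piece, but is still independent of $\theta$.

\begin{theorem}
Let $\lambda<\mu$ and $\gamma\ge0$. As $T\to\infty$, both $I^*_{\gamma,T}$ and
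$I_{\gamma,T}$ equal $T\hat C(\gamma)+O(1)$, where
\[
\hat C(\gamma)\doteq
\begin{cases}
\gamma\log(\mu/\lambda),&0\le\gamma<\mu-\lambda,\\
C(\gamma),&\gamma\ge\mu-\lambda.
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $g\doteq\gamma\vee(\mu-\lambda)$ and $a\doteq a_g$. The function $H$ vanishes
at $a_{\mu-\lambda}=\log(\mu/\lambda)>0$ and increases to the right of this point.
Hence $a>0$, $H(a)\ge0$ and $\hat C(\gamma)=a\gamma-H(a)$. Integrate
\eqref{eq:point} with $p=a$ and discard the nonnegative reneging cost. For every
path with $\zeta(T)\ge\gamma T$ this gives
\[
I_T(\xi,\zeta)\ge a\bigl(\xi(T)+\zeta(T)-x_0\bigr)-TH(a)\ge T\hat C(\gamma)-ax_0.
\]

It remains to bound $I^*_{\gamma,T}$ from above. For $\gamma\ge\mu-\lambda$ use
Lemma \ref{lem:upper}. For $\gamma<\mu-\lambda=g$, take $T$ so large that
$\gamma T/g+2\le T$. In the terms of Section \ref{sec:path}, move from $x_0$ to
$g/\theta$, hold for time $\gamma T/g$, and move to $0$. Then use
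$\varphi=(1,1,1)$ until time $T$. During this last stage the argument of $\Gamma$
decreases from $0$, so $\xi=0$ and neither cost nor reneging accrues. Thus
$\zeta(T)=\gamma T$. Since $C(g)=ag$, the total cost is
$a\gamma T+O(1)=T\hat C(\gamma)+O(1)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AAPR}
A.~Agazzi, L.~Andreis, R.~I.~A.~Patterson and D.~R.~M.~Renger.
Large deviations for Markov jump processes with uniformly diminishing rates.
arXiv:2102.13040, 2021.

\bibitem{ABDW}
R.~Atar, A.~Budhiraja, P.~Dupuis and R.~Wu.
Large deviations for the single-server queue and the reneging paradox.
\emph{Math. Oper. Res.} 47 (2022), 232--258.
Numbering refers to arXiv:1903.06870.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{EK}
S.~N.~Ethier and T.~G.~Kurtz.
\emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

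\bibitem{FS}
W.~H.~Fleming and H.~M.~Soner.
\emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed. Springer, 2006.

\bibitem{Gar}
J.~Garcia.
An extension of the contraction principle.
\emph{J. Theoret. Probab.} 17 (2004), 403--434.

\bibitem{Lel}
M.~Lelarge.
Sample path large deviations for queueing networks with Bernoulli routing.
arXiv:math/0602130, 2006.

\bibitem{LS}
J.~Lynch and J.~Sethuraman.
Large deviations for processes with independent increments.
\emph{Ann. Probab.} 15 (1987), 610--627.

\bibitem{Puh}
A.~Puhalskii.
Large deviation analysis of the single server queue.
\emph{Queueing Systems} 21 (1995), 5--66.

\end{thebibliography}

\end{document}
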